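# The distribution of resonances near Landau levels for local magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the semiclassical magnetic Laplacian in the plane, with a compactly supported field equal to 1 on an open set $\Omega$. Exner and Kachmar proved that at least one resonance lies exponentially close to each Landau level. Under their hypotheses we find at least a constant times $1/h$ resonances, in an exponentially narrower window. Under mild nondegeneracy conditions outside $\Omega$ we determine the asymptotic number of resonances at every exponential distance from every Landau level. It is given by an obstacle problem in $\Omega$. For a disc of radius $r_0$, the known exponents $r_0^2/8$ (real part) and $r_0^2/4$ (width) both improve to $r_0^2/2$, which is optimal for the distance to the Landau level. For radial fields we find resonances of superexponentially small width $h^{\alpha/h}e^{O(1/h)}$, where $\alpha$ is the flux.

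## 1. Introduction

### 1.1 Setting and earlier results

We use the setting of [EK]. Let $A\in H^1_{\rm loc}\cap L^\infty_{\rm loc}(\mathbb R^2;\mathbb R^2)$ equal $\alpha(-x_2,x_1)/|x|^2$ for $|x|\ge R_0$, where $\alpha>0$. Put
$$B=\operatorname{curl}A,\qquad \Pi=-ih\nabla-A,\qquad P=\Pi^2 .$$
Resonances are the eigenvalues of the complex-scaled operator $P_\theta$, counted with algebraic multiplicity. They have negative imaginary part [EK, §2 and Lemma A.1]. Throughout, $n\in\mathbb N_0$ is fixed, and
$$E=(2n+1)h,\qquad \mathcal N(r)=\#\{\text{resonances } z:\ |z-E|\le r\}.$$

To my knowledge the best previous result is the following.

**Theorem ([EK, Theorem 1.1]).** *Let $B=1$ on a disc of radius $r_0$ and let $0<c<1/4$. For small $h$ there is at least one resonance with*
$$|\operatorname{Re}z-E|\le h^{-2}e^{-cr_0^2/2h},\qquad |\operatorname{Im}z|\le h^{-3}e^{-cr_0^2/h}.$$

The proof uses the theorem of Tang and Zworski [TZ]. Exner and Kachmar expect the number of these resonances to grow as $h\to0$.

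Sharp exponents are known for two related self-adjoint problems. The torsion function governs the lowest eigenvalues of the Dirichlet–Pauli operator [HP, BLRS]. Finski [F] described the exponentially small eigenvalues of Toeplitz operators with nonnegative symbols by means of plurisubharmonic envelopes. The obstacle problem below is a planar analogue of such envelopes. These works do not treat resonances, higher Landau levels, or perturbations of variable sign.

### 1.2 New results

Let $\Omega$ be a bounded Lipschitz open set on which $B=1$. It need not be connected or simply connected. Let $\tau\in H^1_0(\Omega)$ solve $-\Delta\tau=1$, and put $\tau_*=\max\tau$. For $t\ge0$ let $U_t$ minimize
$$\int_\Omega\Big(\tfrac12|\nabla U|^2-U\Big)\quad\text{over } U\in H_0^1(\Omega),\ U\le t,$$
and set
$$K_t=\{x\in\Omega:U_t(x)=t\},\qquad a(t)=|K_t| .$$
We check in §4 that $a$ is continuous and nonincreasing, that $a(0)=|\Omega|$, and that $a(t)>0$ exactly when $t<\tau_*$.

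**Theorem 1.** *With no further assumption on $B$, for every $s>0$,*
$$\liminf_{h\to0}\ 2\pi h\,\mathcal N(e^{-s/h})\ \ge\ a(s).$$

The main theorem doubles the exponent and gives equality. Its hypotheses say that $\Omega$ is the whole region where the field has a Landau level at $E$.

* **(H1)** Almost every $x\in\partial\Omega$, with respect to arclength, has an open neighbourhood $O_x$ such that on $O_x\setminus\overline\Omega$ the field is continuous and is either everywhere $>1$ or everywhere $<1$.
* **(H2)** The set of $x\notin\Omega$ with $(2k+1)|B(x)|=2n+1$ for some $k\in\mathbb N_0$ has measure zero.

The field may jump at $\partial\Omega$ or be infinitely flat there, and the sign of $B-1$ may change along $\partial\Omega$. The simplest example is $B=1_\Omega$.

**Theorem 2.** *Assume (H1) and (H2). If $r(h)=O(h^\infty)$ and $h\log(1/r(h))\to s\in[0,\infty)$, then*
$$\lim_{h\to0}\ 2\pi h\,\mathcal N(r(h))=a(s/2).$$

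Thus the cluster at $E$ contains $(|\Omega|+o(1))/2\pi h$ resonances. A positive proportion of them lies within $e^{-s/h}$ of $E$ if and only if $s<2\tau_*$.

**Theorem 3.** *Let $B$ be radial, with $B=1$ for $|x|<r_0$.*

*(a) Fix $m\in\mathbb N_0$ and $0<s<r_0^2/4$. For small $h$ there is a resonance $z$ of angular momentum $m$ with $|z-E|\le e^{-s/h}$ and*
$$\log|\operatorname{Im}z|=-\frac{\alpha}{h}\log\frac1h+O\Big(\frac1h\Big).$$

*(b) If $B=1_{\{|x|<r_0\}}$, then for small $h$ there is no resonance with $|z-h|\le h^3e^{-r_0^2/2h}$.*

**Comparison with [EK].** For a disc of radius $r_0$ we have $\tau_*=r_0^2/4$. Solving the radial obstacle problem gives, for $t<\tau_*$,
$$a(t)=\pi r_0^2\,p,\qquad\text{where } p\in(0,1] \text{ solves } 1-p+p\log p=4t/r_0^2 .$$
In the table, an entry $s_0$ means a bound $e^{-s/h}$ for every $s<s_0$.

| | number of resonances | shift of real part | width |
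|---|---|---|---|
| [EK] | at least one | $r_0^2/8$ | $r_0^2/4$ |
| Theorem 1 (same hypotheses) | at least $\mathrm{const}/h$ | $\tau_*\ge r_0^2/4$ | $\tau_*$ |
| Theorem 2 | exact asymptotics | $2\tau_*\ge r_0^2/2$ | $2\tau_*$ |

By the maximum principle, $\tau_*>r_0^2/4$ whenever a component of $\Omega$ strictly contains the disc.

Theorem 2 is sharp for the distance $|z-E|$. For the width alone it gives only an upper bound, as Theorem 3(a) shows. I do not know whether (H1) can be removed.

**Method.** In §2, Jensen's formula reduces the count of resonances to a count of eigenvalues. This is a two-sided variant of the arguments in [TZ, St]. In §§3–4, weights built from $U_t$ turn questions at exponential scales into applications of the ordinary magnetic Weyl law. In §6, a chain of Laplace transformations [NV] reduces level $n$ to level $0$. Ladder operators were used for perturbed Landau levels in [RT].

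**Notation.** We write $\operatorname{neg}Q$ for the number of negative eigenvalues of a form $Q$, and $\|\cdot\|_Y$ for the norm of $L^2(Y)$. The diamagnetic inequality for Neumann semigroups [HS] gives, for any magnetic potential on a bounded Lipschitz set $X$,
$$\operatorname{neg}\big(\Pi^2-Lh\ \text{on }H^1(X)\big)\le e^{L}\operatorname{Tr}e^{h\Delta_X^{\rm Neu}}.\tag{1}$$
The trace is $(|X|+o(1))/4\pi h$ for a fixed smooth $X$. It is $O(\ell^2)$ for a square of side $\ell\sqrt h$ with $\ell\ge1$.

## 2. From resonances to eigenvalues

Let $H_\nu$ be the Hankel function of the first kind and let $q_\nu=H_{\nu-1}/H_\nu$. The Bessel recurrences give
$$\frac{\xi H_\nu'}{H_\nu}=\xi q_\nu-\nu,\qquad q_\nu'=\frac{2\nu-1}{\xi}q_\nu-1-q_\nu^2,\qquad \frac1{q_{\nu+1}}=\frac{2\nu}\xi-q_\nu .\tag{2}$$

**Lemma 4.** *There are $c,C>0$ such that the following hold for all $\nu\ge0$ and all real $x\ge C$.*

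*(a) For complex $\xi$ with $|\xi-x|\le c$, we have $H_\nu(\xi)\neq0$ and $|q_\nu(\xi)|\le\min\{3,\ Cx/(\nu+x)\}$.*

*(b) $\operatorname{Re}(\nu-xq_\nu(x))\ge0$ and $\operatorname{Im}(xq_\nu(x))=\frac2\pi|H_\nu(x)|^{-2}$.*

*(c) $\log|H_\nu(x)|=\nu\log_+(\nu/x)+O(\nu+\log x)$.*

*Proof.* By Nicholson's formula [W, §13.73], $|H_\nu(x)|$ decreases in $x$ and increases in $|\nu|$. The first fact and the Wronskian of $J_\nu,Y_\nu$ give (b). The second gives $|q_\nu(x)|\le1$ for $\nu\ge1/2$. For bounded $\nu$, Hankel's asymptotics give $|q_\nu|\to1$ and $|H_\nu(x)|\asymp x^{-1/2}$. Hence $|q_\nu(x)|\le2$ for all $\nu\ge0$.

For $\nu\le4x$ the Riccati equation in (2) has bounded coefficients, so $|q_\nu|\le3$ on a disc of fixed radius $c$ about $x$. For $\nu\ge3x$, the bound $|q_\nu|\le3$ implies $|q_{\nu+1}|\le(2\nu/|\xi|-3)^{-1}\le1$. Induction gives the bound in (a). Since $H_\nu$ and $H_{\nu-1}$ have no common zero, $H_\nu(\xi)\ne0$.

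Finally, for $\nu\ge1/2$, the ratio $|H_{\nu+1}(x)/H_\nu(x)|$ lies between $\max(1,\nu/x)$ and $3\max(1,\nu/x)$, by (2). Summing logarithms gives (c). ∎

### 2.1 Reduction to a matrix

Fix $R>R_0$, smaller than the radius at which the complex scaling begins, and let $D=\{|x|<R\}$. For $u\in H^1(D)$ write $u|_{\partial D}=\sum_m u_me^{im\varphi}$. Put $\nu_m=|m-\alpha/h|$ and $\xi=\xi(z)=R\sqrt z/h$.

We consider only $|z-E|\le h^2$. Then $\xi(E)\asymp h^{-1/2}$ and $\xi-\xi(E)=O(h^{1/2})$, so Lemma 4 applies. Define a holomorphic family of forms on $H^1(D)$ by
$$T(z)[u]=\|\Pi u\|^2-z\|u\|^2+2\pi h^2\sum_m\big(\nu_m-\xi q_{\nu_m}(\xi)\big)|u_m|^2 .\tag{3}$$

*The resonances in $|z-E|\le h^2$ are the characteristic values of $T$, with the same multiplicities.* To see this, regard $P_\theta-z$ as a map $H^1\to H^{-1}$. By elliptic regularity this does not change its generalized eigenspaces. Its block on $H^1_0(\{|x|>R\})$ is Fredholm of index zero [SZ]. That block is injective, because the square-integrable solution in the $m$-th mode is the scaled function $H_{\nu_m}(\sqrt z\,r/h)$, which does not vanish at $r=R$. The Schur complement of this invertible block is (3), and Schur complements preserve multiplicities [DZ, Appendix C].

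For $\operatorname{Im}z>0$, Green's formula shows that $T(z)[u]$ is the form of $P-z$ evaluated on the extension of $u$ by the decaying exterior solution. Hence
$$-\operatorname{Im}T(z)[u]\ge\operatorname{Im}z\,\|u\|^2 .\tag{4}$$

Let $\mathcal H$ be the self-adjoint operator in $L^2(D)$ with form $\operatorname{Re}T(E)[u]+E\|u\|^2$. By Lemma 4(b), $\mathcal H[u]\ge\|\Pi u\|^2$, with equality on $H_0^1(D)$. Put
$$N(\lambda)=\operatorname{neg}(\mathcal H-\lambda),\qquad \mathcal M(r)=N(E+r)-N(E-r),\qquad \|u\|_*^2=\mathcal H[u]+h\|u\|^2 .$$
Lemma 4(a), the trace inequality for $|u|$, and $h|\nabla|u||\le|\Pi u|$ give
$$\big|T(z)[u]-(\mathcal H-z)[u]\big|\le Ch^{3/2}\|u\|^2_{\partial D}\le Ch^{1/2}\|u\|\,\|u\|_* .\tag{5}$$
So $F(z)=(\mathcal H+h)^{-1/2}T(z)(\mathcal H+h)^{-1/2}$ is uniformly bounded. By (5) we also have $\|u\|_*^2\le2|T(z)[u]|+Ch\|u\|^2$. With (4) this gives $\|F(z)^{-1}\|\le Ch/\operatorname{Im}z$ for $\operatorname{Im}z>0$.

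By (5), the compression of $F(z)-1$ to the spectral subspace $\{\mathcal H\ge Lh\}$ has norm at most $1/2$, if $L$ is a large constant. Let $M(z)$ be the Schur complement of that block of $F(z)$. It is a matrix of size $N(Lh)$, which is $O(1/h)$ by (1). The operators $F(z)$ and $M(z)\oplus1$ differ by holomorphic left and right factors that are uniformly bounded and have uniformly bounded inverses. So the resonances are the zeros of $\det M$, with multiplicity, and
$$\|M(z)\|\le C,\qquad \|M(z)^{-1}\|\le Ch/\operatorname{Im}z\quad(\operatorname{Im}z>0).\tag{6}$$

### 2.2 Zeros and singular values

For an operator $X$, let $\mathfrak s(X,r)$ be the largest dimension of a subspace on which $\|Xu\|\le r\|u\|$. For a matrix this is the number of singular values that are at most $r$.

**Lemma 5.** *Let $X(\zeta)$ be a $k\times k$ matrix, holomorphic for $|\zeta|<1$, and let $\Lambda\ge2$. Suppose that $\|X\|\le\Lambda$ and that $\|X(iy)^{-1}\|\le\Lambda/y$ for $0<y<1$. Let $Z(r)$ count the zeros of $\det X$ in $|\zeta|\le r$. Then for $0<r_1<r_2<1$,*
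$$\Big|\int_{r_1}^{r_2}\big(Z(r)-\mathfrak s(X(0),r)\big)\frac{dr}r\Big|\le3k\log(9\Lambda^3).$$

*Proof.* Let $s_j(\zeta)$ be the ordered singular values of $X(\zeta)$, and put $\ell(r)=\sum_j\log\max(s_j(0),r)$. The Schwarz lemma gives $|s_j(\zeta)-s_j(0)|\le2\Lambda|\zeta|$. By hypothesis $s_j(ir/2)\ge r/2\Lambda$. Therefore
$$s_j(\zeta)\le3\Lambda\max(s_j(0),r)\quad(|\zeta|\le r),\qquad \max(s_j(0),r)\le3\Lambda^2s_j(ir/2).$$
It follows that $p=\ell(r)+k\log(3\Lambda)-\log|\det X|$ is nonnegative and superharmonic on $|\zeta|\le r$, and that $p(ir/2)\le k\log(9\Lambda^3)$.

The Poisson kernel at $ir/2$ is at least $1/3$. So the mean of $p$ over $|\zeta|=r$ lies in $[0,3k\log(9\Lambda^3)]$. Compare $r=r_1$ with $r=r_2$, using Jensen's formula and $r\ell'(r)=\mathfrak s(X(0),r)$. ∎

**Proposition 6.** *Let $r=r(h)=O(h^\infty)$ with $r\ge e^{-C/h}$, and let $0<\varepsilon<1$. Then*
$$\mathcal M(r^{1+\varepsilon})-o(1/h)\le\mathcal N(r)\le\mathcal M(r^{1-\varepsilon})+o(1/h).$$

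*Proof.* By (6), Lemma 5 applies to $X(\zeta)=M(E+h^2\zeta)$ with $\Lambda=C/h$, and $\mathcal N(r)=Z(r/h^2)$. Use it on the intervals $[r^{1+\varepsilon/2},r/h^2]$ and $[r/h^2,r^{1-\varepsilon/2}]$. Their logarithmic lengths, divided by $\log(1/h)$, tend to infinity. Since $Z$ and $\mathfrak s$ are monotone,
$$\mathfrak s(M(E),r^{1+\varepsilon/2})-o(1/h)\le\mathcal N(r)\le\mathfrak s(M(E),r^{1-\varepsilon/2})+o(1/h).$$
We may replace $M(E)$ by $F(E)$ if we change the radii by constant factors. By Lemma 4(b),
$$T(E)[u]-(\mathcal H-E)[u]=-4ih^2\sum_m|H_{\nu_m}(\xi(E))|^{-2}|u_m|^2 .$$
The terms with $\nu_m\le h^{-1}(\log\frac1h)^{-1/2}$ have total rank $o(1/h)$. For the other terms, Lemma 4(c) gives $\log|H_{\nu_m}|\ge\frac13h^{-1}(\log\frac1h)^{1/2}$. Thus $F(E)$ is the sum of $(\mathcal H-E)(\mathcal H+h)^{-1}$, an operator of rank $o(1/h)$, and an operator of norm $o(r^2)$. The claim follows from the spectral theorem. ∎

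## 3. The Weyl law and zero modes

Regard $\overline D$ as a subset of a large flat square torus $\mathbb T$. Any real $\beta\in L^2(\mathbb T)$ with $\int\beta\in2\pi h\mathbb Z$ is the field of a magnetic gradient $\Pi$ on a Hermitian line bundle over $\mathbb T$, with local potentials in $H^1$. Put $d=\Pi_1+i\Pi_2$, with domain $H^1$. As forms,
$$d^*d=\Pi^2-h\beta,\qquad dd^*=d^*d+2h\beta .\tag{7}$$
We use three further facts.

**Index.** The operator $d:H^1\to L^2$ is a compact perturbation of one with smooth coefficients. By Riemann–Roch it is Fredholm of index $\int\beta/2\pi h$.

**Conjugation.** For real $\Psi\in H^2(\mathbb T)$, the operator $e^{-\Psi/h}de^{\Psi/h}$ is of the same type as $d$. The potential changes by $(-\partial_2\Psi,\partial_1\Psi)$, so the field becomes $\beta+\Delta\Psi$.

**Transplantation.** Let $O\Subset D$ be a Lipschitz open set, let $\beta\in L^2(\mathbb T)$ equal $B$ on $O$, and let $\sigma=\pm1$. Then there is a magnetic gradient on $\mathbb T$ that is gauge equivalent to $-ih\nabla-A$ over $O$ and whose field $\beta_h$ satisfies
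$$0\le\sigma(\beta_h-\beta)\le Ch .\tag{8}$$
Indeed, $\mathbb T\setminus O$ has finitely many components, each of positive area. On each hole of $O$, add to $\beta$ a constant of size $O(h)$ and sign $\sigma$, so that its flux through the hole equals that of $B$ modulo $2\pi h$. On the remaining component, add such a constant to put the total flux in $2\pi h\mathbb Z$. The two connections then have the same field and the same holonomies in $O$.

The next lemma is the magnetic Weyl law of [CdV, De], in the low regularity we need. For $b\neq0$ let
$$\Theta_-(b,\lambda)=|b|\cdot\#\{k\in\mathbb N_0:(2k+1)|b|<\lambda\}.$$
Define $\Theta_+$ in the same way with $\le$, and put $\Theta_\pm(0,\lambda)=\lambda_+/2$. Note that $\Theta_\pm\le\lambda_+$.

**Lemma 7.** *Let $X$ be an open subset of $D$ or of $\mathbb T$. Let $\Pi$ have field $\beta_h$. Suppose that $\beta_h-\beta\to0$ and $V_h-V\to0$ uniformly, where $\beta\in L^2$ and $V\in L^\infty$ are real. Let $N_X=\operatorname{neg}(\Pi^2-hV_h\text{ on }H^1_0(X))$. Then*
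$$\int_X\Theta_-(\beta,V)-o(1)\le2\pi hN_X\le\int_{\overline X}\Theta_+(\beta,V)+o(1).$$
*If $\Sigma\subset D$ is compact and $X=D\setminus\Sigma$, the upper bound also holds for $\mathcal H-hV_h$ on the functions in $H^1(D)$ that vanish near $\Sigma$.*

*Proof.* Tile by squares of side $(\ell+o(1))\sqrt h$. Then $N_X$ is at least the sum of the Dirichlet counts of the squares inside $X$. It is at most the sum of the Neumann counts of the squares meeting $X$.

Let $x$ be an $L^2$-Lebesgue point of $\beta$ and $V$. Rescale the square containing $x$ to side $\ell$ and divide the operator by $h$. The rescaled field and scalar potential converge in $L^2$ to the constants $\beta(x)$ and $V(x)$. In a suitable gauge the vector potentials then converge in $H^1\subset L^4$. So the forms converge in norm as forms on $H^1$, and every Dirichlet and Neumann eigenvalue converges.

By (1), all the counts are $O(\ell^2)$, uniformly. We may therefore apply Fatou's lemma in both directions, first as $h\to0$ and then as $\ell\to\infty$. For a constant field $b$, the integrated density of states is the same for Dirichlet and Neumann conditions [DIM]. Its one-sided limits at $\lambda$ are $\Theta_\pm(b,\lambda)/2\pi$. This proves the first statement.

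For the second, split off an annulus of width $\delta$ at $\partial D$ by the IMS formula
$$\|\Pi u\|^2=\sum_j\|\Pi(\chi_ju)\|^2-h^2\int\sum_j|\nabla\chi_j|^2|u|^2,\qquad\sum_j\chi_j^2=1.$$
By (1), the annulus contributes at most $(C\delta+o(1))/h$. Let $\delta\to0$. ∎

**Lemma 8.** *Let $d$ on $\mathbb T$ have field $\beta_h$, with $\beta_h-\beta\to0$ uniformly and $\beta\in L^2$. Let $\Psi\in H^2(\mathbb T)$ be real, and suppose that $b=\beta+\Delta\Psi$ is bounded and $b\ge c>0$. For any measurable $Y\subset\mathbb T$ there is a subspace $\mathcal V\subset\ker d$ such that*
$$2\pi h\dim\mathcal V\ge\int_Yb-o(1),\qquad \|e^{-\Psi/h}v\|\le2\|e^{-\Psi/h}v\|_Y\quad(v\in\mathcal V).$$

*Proof.* Put $\tilde d=e^{-\Psi/h}de^{\Psi/h}$. By (7), $\tilde d\tilde d^*\ge ch$ for small $h$. So the nonzero spectrum of $\tilde d^*\tilde d$ lies in $[ch,\infty)$.

Let $\mathcal F$ be the negative spectral subspace of $\tilde d^*\tilde d+\frac{ch}{25}(1-2\cdot1_Y)$. Lemma 7 gives $2\pi h\dim\mathcal F\ge\int_Yb-o(1)$. Every $f\in\mathcal F$ satisfies
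$$\|f\|_Y^2\ge\tfrac12\|f\|^2,\qquad \|\tilde df\|^2\le\tfrac{ch}{25}\|f\|^2 .$$
Its projection $f_0$ onto $\ker\tilde d$ therefore satisfies $\|f-f_0\|\le\|f\|/5$. Hence $\|f_0\|_Y\ge\frac12\|f\|\ge\frac12\|f_0\|$, and $f\mapsto f_0$ is injective. Take $\mathcal V=\{e^{\Psi/h}f_0:f\in\mathcal F\}$. ∎

## 4. Weights from the obstacle problem

By the standard theory of the obstacle problem [KS, Chapters II and IV], $U_t\in W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and
$$-\Delta U_t=1_{\Omega\setminus K_t},\qquad 0\le U_t\le\tau,\qquad0\le U_{t'}-U_t\le t'-t\quad(t\le t').$$
In particular $K_{t'}\subset K_t$, and
$$\int_{K_t\setminus K_{t'}}\tau=\int_\Omega(U_{t'}-U_t)\le(t'-t)|\Omega| .$$
Since $\tau>0$ in $\Omega$, the function $a$ is continuous on $[0,\infty)$. Also $a(0)=|\Omega|$, because $U_0=0$. Finally, $a(t)=0$ if and only if $U_t=\tau$, that is, if and only if $t\ge\tau_*$.

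Since $\Omega$ is Lipschitz, $\tau$ vanishes continuously on $\partial\Omega$. So $K_t$ is compact for $t>0$, and the extension of $U_t$ by zero is continuous on $\mathbb T$. Let $\omega_y$ be the harmonic measure of $\Omega$ at $y$. On $\mathbb T$ we have
$$\Delta U_t=-1_{\Omega\setminus K_t}+\mu_t,\qquad\mu_t=\int_{\Omega\setminus K_t}\omega_y\,dy,\qquad\mu_t(\partial\Omega)=|\Omega|-a(t).\tag{9}$$
The measure $\mu_t$ increases with $t$. It is absolutely continuous with respect to arclength [Da].

**Lemma 9.** *Let $t,\varepsilon>0$ and $\iota\in\{0,1\}$. Let $\Gamma\subset\partial\Omega$ be relatively open and put $S=\partial\Omega\setminus\Gamma$. There are a real $\Psi_0\in H^2(\mathbb T)$ and compact sets $G\subset\mathbb T\setminus\overline\Omega$ and $K\subset\Omega$ with the following properties.*

1. *The function $b_0=1+\Delta\Psi_0$ is bounded and has a positive lower bound.*
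2. *$\Psi_0<0$ on $S$, $\Psi_0>0$ on $G$, and $\Psi_0>t$ on $K$. If $\iota=0$, then $K=\emptyset$ and $\Psi_0<t$ on $\mathbb T$.*
3. *$\int_Gb_0>|\mathbb T\setminus\Omega|+\mu_t(\Gamma)-\varepsilon$ and $\int_Kb_0>\iota\,a(t)-\varepsilon$.*

*Proof.* Let $\gamma>0$ be small. If $\iota=1$, put $t'=t/(1-\gamma)$ and $K=K_{t'}$. If $\iota=0$, put $t'=t$ and $K=\emptyset$. Write $\mu=\mu_{t'}$, and let $\Delta^{-1}$ denote convolution with the Green function of $\mathbb T$.

We first move $\mu$ slightly out of $\overline\Omega$. Use a partition of unity subordinate to the Lipschitz charts to write $\mu$ as a finite sum of positive measures $\mu^i$. The potentials $\Delta^{-1}\mu^i$ are upper semicontinuous, and their sum is continuous by (9). Hence each of them is continuous.

Convolve each $\mu^i$ with a smooth approximate identity supported in the open exterior cone of its chart, and add the results. This gives nonnegative functions $f_j\in C_c^\infty(\mathbb T\setminus\overline\Omega)$ with the same mass as $\mu$. They satisfy $f_j\to\mu$ weakly and $\Delta^{-1}(f_j-\mu)\to0$ uniformly.

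Now make the following choices, in order:

* a closed neighbourhood $S'$ of $S$, disjoint from $K$, with $|S'|+\mu(S'\cap\Gamma)<\gamma$;
* a smooth $g:\mathbb T\to[-1,1]$ with $g=-1$ on $S$ and $g=1$ outside $S'$;
* a number $\kappa>0$ with $\kappa|\Delta g|\le\gamma/2$ and $2\kappa<\gamma t$;
* an index $j$ with $|\Delta^{-1}(f_j-\mu)|<\kappa$ and $\int_{\mathbb T\setminus S'}f_j>\mu(\Gamma)-2\gamma$.

Put
$$\Psi_0=(1-\gamma)\big(U_{t'}+\Delta^{-1}(f_j-\mu)\big)+\kappa g .$$
By (9),
$$b_0=\gamma+\kappa\Delta g+(1-\gamma)\big(1_{K_{t'}}+1_{\mathbb T\setminus\Omega}+f_j\big).$$
This gives property 1, and also $\Psi_0\in H^2$. Property 2 holds for every compact $G\subset\mathbb T\setminus(\overline\Omega\cup S')$. Property 3 holds if $\gamma$ is small and $G$ is large, because $\mu\ge\mu_t$ and $a$ is continuous. ∎

## 5. Proof of Theorem 1

Let $t>s$ and $\varepsilon>0$. Apply Lemma 9 with $\Gamma=\emptyset$ and $\iota=1$. Transplant with $O=\Omega$ and $\beta=1$. Then apply Lemma 8 with $\Psi=\Psi_0$ and $Y=K$. We get $\mathcal V\subset\ker d$ with $2\pi h\dim\mathcal V\ge a(t)-\varepsilon-o(1)$. Over $\Omega$ we identify sections with functions by the gauge equivalence.

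Choose $\chi\in C_c^\infty(\Omega)$ equal to 1 near the compact set $\{x\in\overline\Omega:\Psi_0(x)\ge0\}$. This set contains $K$ and lies in $\Omega$. For $v\in\mathcal V$,
$$\|v\|_{\operatorname{supp}\nabla\chi}\le\|e^{-\Psi_0/h}v\|\le2e^{-t/h}\|\chi v\| .$$

In $\Omega$ we have $P=d^*d+h$ and $[d,d^*]=2h$. Locally there is a gauge in which the potential and $v$ are smooth. Put $u=(d^*)^n(\chi v)$. Then
$$(P-E)u=(d^*)^{n+1}d(\chi v),\qquad d^j(\chi v)=(-2ih)^j(\bar\partial^j\chi)\,v .$$
Normal ordering gives $d^k(d^*)^k=\sum_{j=0}^kc_{kj}h^{k-j}(d^*)^jd^j$ with constants $c_{kj}>0$. Hence
$$\|u\|\ge ch^{n/2}\|\chi v\|,\qquad\|(P-E)u\|\le C\|v\|_{\operatorname{supp}\nabla\chi}.$$
So $\|(\mathcal H-E)u\|\le Ch^{-n/2}e^{-t/h}\|u\|$ on a space of dimension $\dim\mathcal V$. It follows that $\mathcal M(e^{-s'/h})\ge\dim\mathcal V$ for $s<s'<t$ and small $h$. Apply Proposition 6, and then let $\varepsilon\to0$ and $t\downarrow s$. ∎

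## 6. Proof of Theorem 2

Let $\Gamma_\pm$ be the set of $x\in\partial\Omega$ that have a neighbourhood as in (H1) with $\pm(B-1)>0$. These sets are disjoint and relatively open. By (H1) and (9),
$$\mu_t(\Gamma_-)+\mu_t(\Gamma_+)+a(t)=|\Omega| .\tag{10}$$
By (H2), the number $W=\int_{D\setminus\Omega}\Theta_\pm(B,2n+1)$ does not depend on the sign.

**Proposition 10.** *For $t>0$ and $\eta=\pm e^{-2t/h}$,*
$$\liminf_{h\to0}\,2\pi hN(E+\eta)\ge W+n|\Omega|+\mu_t(\Gamma_-)+1_{\{\eta>0\}}\,a(t),\tag{11}$$
$$\limsup_{h\to0}\,2\pi hN(E+\eta)\le W+(n+1)|\Omega|-\mu_t(\Gamma_+)-1_{\{\eta<0\}}\,a(t).\tag{12}$$

We first deduce Theorem 2. By (10), the right sides of (11) and (12) are equal. Subtracting the limits for the two signs of $\eta$ gives
$$2\pi h\,\mathcal M(e^{-2t/h})\to a(t).$$
For $s>0$, the theorem follows from Proposition 6, monotonicity, and the continuity of $a$. For $s=0$, the lower bound follows by letting $t\downarrow0$. The upper bound follows from Proposition 6 and Lemma 7 with $X=D$, since $\int_D(\Theta_+-\Theta_-)(B,2n+1)=|\Omega|$.

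*Proof of Proposition 10.* We prove both bounds together, taking $\sigma=-1$ for (11) and $\sigma=+1$ for (12). Put $\iota=1$ if $\sigma\eta<0$, and $\iota=0$ otherwise. Fix $\varepsilon>0$ and take $\Psi_0,G,K,S$ from Lemma 9 with $\Gamma=\Gamma_\sigma$.

Next let $\delta>0$ be small. Constants in estimates as $h\to0$ may depend on $\delta$. We write $o_\delta(1)$ for a quantity that tends to zero when first $h\to0$ and then $\delta\to0$. We repeatedly use the min–max principle in the form
$$\sigma(Q-Q')\ge0\ \Longrightarrow\ \sigma\operatorname{neg}Q\le\sigma\operatorname{neg}Q' .$$

**Step 1. A model field that stays on one side of 1.** Shrink the neighbourhoods $O_x$, for $x\in\Gamma_\sigma$, to diameter less than $\delta$. Let $S_\delta$ be the open $\delta$-neighbourhood of $S$, and put $\Sigma=\overline\Omega\setminus S_\delta$. Choose a smooth open set $O$ with
$$\Sigma\subset O\Subset\Omega\cup\bigcup_{x\in\Gamma_\sigma}O_x .$$
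Let $\beta=B$ on $O$ and $\beta=1+\sigma\delta$ on $\mathbb T\setminus O$. Then
$$w:=\tfrac12\sigma(\beta-1)\ge0,\qquad w=\delta/2\ \text{ on }G,\qquad\|\beta-1\|_{L^2}\to0\ \text{ as }\delta\to0 .$$
Transplantation gives a magnetic gradient $\Pi_\sharp$ on $\mathbb T$. By (8), its field satisfies $\sigma(\beta_h-1)\ge2w$. Let $d_0$ be the associated operator $d$, and let $I$ be its index. Then $2\pi hI=|\mathbb T|+o_\delta(1)$.

Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\operatorname{supp}\chi_1\subset O$, and $\chi_2=0$ near $\Sigma$. Put $J=|\nabla\chi_1|^2+|\nabla\chi_2|^2$. Choose $\rho_0,\dots,\rho_n\in C_c^\infty(S_{2\delta})$ with
$$\rho_0\ge1_{S_\delta},\qquad\rho_{j+1}\ge\rho_j+1_{\operatorname{supp}\rho_j}.$$
The set $\operatorname{supp}J\setminus S_\delta$ is a compact subset of $O\setminus\overline\Omega$, where $w$ is continuous and positive. So for small $h$,
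$$h^2J\le hw+h^{3/2}\rho_0 .\tag{13}$$

**Step 2. Comparison with the model.** Put $\lambda=E+\eta$ and
$$N^\sharp=\operatorname{neg}(\Pi_\sharp^2-\sigma h^2J-\lambda).$$
Write $N_X$ and $N_X^\sharp$ for the negative counts of the forms
$$\mathcal H-\tfrac{1+\sigma}2h^2J-\lambda\qquad\text{and}\qquad\Pi_\sharp^2-\tfrac{1+\sigma}2h^2J-\lambda$$
restricted to functions supported in $X$. For $\mathcal H$ no vanishing is required on $\partial D$. Gauge equivalence gives $N_O=N_O^\sharp$. The IMS formula and Dirichlet bracketing give
$$\begin{aligned}
\sigma=-1:&\qquad N^\sharp\le N_O+N^\sharp_{\mathbb T\setminus\Sigma},&&N(\lambda)\ge N_O+N_{D\setminus\overline O},\\
\sigma=+1:&\qquad N(\lambda)\le N_O+N_{D\setminus\Sigma},&&N^\sharp\ge N_O+N^\sharp_{\mathbb T\setminus\overline O}.
\end{aligned}$$

Apply Lemma 7 to the four exterior sets, with $V=2n+1$. Within $D$ or $\mathbb T$, these sets and their closures differ from the complement of $\Omega$ only at distance at most $\delta$ from $\partial\Omega$. Moreover $\Theta_\pm\le2n+1$, and for small $\delta$,
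$$\Theta_\pm(1+\sigma\delta,2n+1)=(1+\sigma\delta)\big(n+\tfrac{1-\sigma}2\big).$$
Eliminating $N_O$, we obtain
$$2\pi h\,\sigma N(\lambda)\le\sigma\Big(2\pi hN^\sharp+W-\big(n+\tfrac{1-\sigma}2\big)|\mathbb T\setminus\Omega|\Big)+o_\delta(1).\tag{14}$$

**Step 3. Descent from level $n$ to level $0$.** For $0\le j\le n$ put
$$V_j=2(n-j)h+\eta+\sigma h^{3/2}\rho_j .$$
For $j<n$ this function is positive, and we define $d_{j+1}=V_j^{1/2}d_jV_j^{-1/2}$. All the $d_j$ have index $I$. Their fields satisfy $\beta^{(0)}=\beta_h$ and $\beta^{(j+1)}=\beta^{(j)}-\frac h2\Delta\log V_j$. Hence
$$|\beta^{(j+1)}-\beta_h|\le Ch^{3/2}\,1_{\operatorname{supp}\rho_j}.\tag{15}$$
Let $Q_j=d_j^*d_j-V_j+\sigma hw$. By (7) and (13),
$$\sigma\big(\Pi_\sharp^2-\sigma h^2J-\lambda-Q_0\big)=h\sigma(\beta_h-1)-hw+h^{3/2}\rho_0-h^2J\ge0 .$$
So $\sigma N^\sharp\le\sigma\operatorname{neg}Q_0$.

Let $j<n$. Since $w\ge0$, we have $\sigma\operatorname{neg}Q_j\le\sigma\operatorname{neg}(d_j^*d_j-V_j)$. Put $L_j=d_jV_j^{-1/2}$. The operators $L_j^*L_j$ and $L_jL_j^*$ have the same nonzero eigenvalues, and $\operatorname{neg}$ is invariant under congruence. Therefore
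$$\operatorname{neg}(d_j^*d_j-V_j)=\operatorname{neg}(L_j^*L_j-1)=I+\operatorname{neg}(L_jL_j^*-1)=I+\operatorname{neg}(d_{j+1}d_{j+1}^*-V_j).$$
By (7), (15) and the choice of the $\rho_j$, for small $h$,
$$\sigma\big(d_{j+1}d_{j+1}^*-V_j-Q_{j+1}\big)=2h\sigma(\beta^{(j+1)}-1)-hw+h^{3/2}(\rho_{j+1}-\rho_j)\ge0 .$$
Thus $\sigma\operatorname{neg}Q_j\le\sigma(I+\operatorname{neg}Q_{j+1})$. Iterating,
$$\sigma N^\sharp\le\sigma(nI+\operatorname{neg}Q_n),\qquad Q_n=d_n^*d_n-\eta+\sigma(hw-h^{3/2}\rho_n).\tag{16}$$

**Step 4. Level $0$.** Let $\bar\beta$ be the mean of $\beta$, and put $\Psi=\Psi_0+\Delta^{-1}(\bar\beta-\beta)$. Then
$$\beta+\Delta\Psi=b_0+\bar\beta-1,\qquad\|\Psi-\Psi_0\|_\infty+|\bar\beta-1|\le C_{\mathbb T}\|\beta-1\|_{L^2}.$$
The inequalities in property 2 of Lemma 9 are strict and hold on compact sets. So for small $\delta$ there is $\kappa>0$ such that
$$\Psi\le-\kappa\ \text{on }S_{2\delta},\qquad\Psi\ge0\ \text{on }G,\qquad\Psi\ge t\ \text{on }K,\qquad\Psi\le t-\kappa\ \text{on $\mathbb T$ if }\iota=0 .$$
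Apply Lemma 8 to $d_n$ with $Y=G\cup K$. We get $\mathcal V\subset\ker d_n$ with
$$2\pi h\dim\mathcal V\ge|\mathbb T\setminus\Omega|+\mu_t(\Gamma_\sigma)+\iota\,a(t)-2\varepsilon-o_\delta(1).\tag{17}$$
Let $v\in\mathcal V$ with $\|e^{-\Psi/h}v\|=1$. Since $|\eta|=e^{-2t/h}$, the bounds on $\Psi$ give
$$\|v\|_G^2+\iota|\eta|\|v\|^2\ge\tfrac14,\qquad\int\rho_n|v|^2+(1-\iota)|\eta|\|v\|^2\le Ce^{-2\kappa/h}.$$
By the definition of $\iota$, it follows that for small $h$,
$$\mathcal T[v]:=\frac{h\delta}4\|v\|_G^2-2h^{3/2}\int\rho_n|v|^2-\sigma\eta\|v\|^2>0\qquad(0\neq v\in\mathcal V).$$

If $\sigma=-1$, then $Q_n[v]\le-\mathcal T[v]$ on $\mathcal V$. So $\operatorname{neg}Q_n\ge\dim\mathcal V$.

If $\sigma=+1$, then $\beta^{(n)}\ge1/2$, so $d_nd_n^*\ge h$. Hence $\dim\ker d_n=I$, and $\|d_nv'\|^2\ge h\|v'\|^2$ for $v'\perp\ker d_n$. For such $v'$ and for $v\in\mathcal V$, use the inequalities
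$$\tfrac12|v|^2-|v'|^2\le|v+v'|^2\le2|v|^2+2|v'|^2 .$$
They give
$$Q_n[v+v']\ge\mathcal T[v]+h\big(1-\tfrac\delta2-o(1)\big)\|v'\|^2\ge0 .$$
The functions $v+v'$ form a subspace of codimension $I-\dim\mathcal V$. So $\operatorname{neg}Q_n\le I-\dim\mathcal V$.

In both cases $\sigma\operatorname{neg}Q_n\le\frac{1+\sigma}2I-\dim\mathcal V$. Combining this with (14), (16) and (17) gives
$$2\pi h\,\sigma N(\lambda)\le\sigma(W+n|\Omega|)+\tfrac{1+\sigma}2|\Omega|-\mu_t(\Gamma_\sigma)-\iota\,a(t)+2\varepsilon+o_\delta(1).$$
Let $h\to0$, then $\delta\to0$, then $\varepsilon\to0$. This proves (11) and (12), and hence Theorem 2. ∎

## 7. Proof of Theorem 3

After a compactly supported gauge transformation, $A$ is rotationally symmetric. The constructions of §2 then decompose into the sectors $u(r)e^{im\varphi}$.

**(a) Existence.** We have $\mathcal H[u]\ge h^2\|\partial_ru\|^2$. So in a single sector the matrix $M$ has size $O(h^{-1/2})$.

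Let $s<s'<r_0^2/4$. Cut off the Landau eigenfunction $r^mL_n^{(m)}(r^2/2h)e^{-r^2/4h}e^{im\varphi}$ just inside $r=r_0$. This gives a compactly supported $u$ with $\|(P-E)u\|\le e^{-s'/h}\|u\|$. Hence $M(E)$ has a singular value at most $r_1=Ch^{-1}e^{-s'/h}$.

Apply Lemma 5 to $M(E+h^2\zeta)$ with $r_2=e^{-s/h}$. If $Z(r_2)=0$, it gives $\log(r_2/r_1)=O(h^{-1/2}\log\frac1h)$, which is false. So this sector has a resonance $z=\lambda-i\gamma$ with $|z-E|\le e^{-s/h}$.

**The width.** Let $T(z)u=0$ with $\|u\|_D=1$, and put $\nu=\alpha/h-m$. By Lemma 4(a), $\xi q_\nu(\xi)=O(1)$ for $|\xi-\xi(E)|\le c$. By Cauchy's estimate, its derivative in $z$ is $O(h^{-3/2})$ for $|z-E|\le h^2$.

The real part of $T(z)[u]=0$ gives $\|\Pi u\|^2\le Ch$ and $|u(R)|\le C$. The imaginary part and Lemma 4(b) give
$$\gamma=2\pi h^2|u(R)|^2\Big(\tfrac2\pi|H_\nu(\xi(\lambda))|^{-2}+O(h^{-3/2}\gamma)\Big).$$
Therefore
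$$\gamma=(4+o(1))\,h^2\,|u(R)|^2\,|H_\nu(\xi(\lambda))|^{-2}.\tag{18}$$

We need a lower bound on $|u(R)|$. On $[h,R]$ the radial equation is a linear system for $(u,hu')$ with coefficients $O(1/h)$. The boundary condition gives $|hu'(R)|\le C|u(R)|$. Hence $|u|\le e^{C/h}|u(R)|$ on $[h,R]$. On the other hand $\|\nabla|u|\|\le Ch^{-1/2}$, so Ladyzhenskaya's inequality gives
$$\|u\|_{\{r<h\}}\le Ch^{1/2}\|u\|_{L^4}\le Ch^{1/4}.$$
Since $\|u\|_D=1$, we conclude that $e^{-C/h}\le|u(R)|\le C$.

By Lemma 4(c), $\log|H_\nu(\xi(\lambda))|=\frac\alpha{2h}\log\frac1h+O(1/h)$. Inserting these estimates in (18) proves (a).

**(b)** Here $n=0$. Section 2 only used that $A$ is the Aharonov–Bohm potential for $|x|\ge R$, so we may take $R=r_0$. Put $\Phi=\alpha/h=r_0^2/2h$, so that $|\xi|^2\sim2\Phi$. Suppose that $|z-h|\le h^3e^{-\Phi}$ and that $0\ne u(r)e^{im\varphi}\in\ker T(z)$. Write $\nu=|m-\Phi|$.

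If $m<0$, then $(hm/r-r/2)^2\ge2h$ and $\nu>3|\xi|$. So $\operatorname{Re}T(z)[u]>0$, a contradiction.

If $m\ge0$, write $u=\psi f$ with $\psi=r^me^{-r^2/4h}$. Then
$$-h^2(r\psi^2f')'=(z-h)\,r\psi^2f .$$
For $r'\le r\le r_0$ we have $\psi(r')^2\le e^{\Phi}\psi(r)^2$. Integrating from $0$ gives $|f'|\le hr_0\sup|f|$. Hence $r_0f'(r_0)/f(r_0)=O(h)$.

However, the boundary condition $r_0u'(r_0)=(\xi q_\nu-\nu)u(r_0)$ and (2) give
$$\frac{r_0f'(r_0)}{f(r_0)}=\begin{cases}\xi q_\nu,&m\le\Phi,\\-\xi/q_{\nu+1},&m>\Phi.\end{cases}$$
In the second case the modulus is at least $|\xi|/3$. In the first case with $\nu\ge1$, it is at least $|\xi|^2/(2\Phi+3|\xi|)$ by (2), and this tends to 1. In the first case with $\nu<1$, it is $(1+o(1))|\xi|$ by Hankel's asymptotics. Each case contradicts the bound $O(h)$. ∎
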